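\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Fast mixing for the irreversible parallel Ising dynamics]{A short proof of fast mixing for the irreversible parallel dynamics of the low temperature 2d Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai Pra, B.~Scoppola and E.~Scoppola proved that a totally asymmetric probabilistic cellular automaton approximates the low temperature Ising model on the torus and mixes in polynomial time. We give a short, elementary proof of their results, under weaker hypotheses on the parameters. Two consecutive configurations of the stationary chain form an Ising model that can be swept, one spin at a time, across cuts of logarithmic weight. A telescoping sum along the sweep shows that every step of the chain contracts the variance. No analysis of trajectories is needed.
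\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we return to the parallel dynamics for the 2d Ising model studied by Dai Pra, B.~Scoppola and E.~Scoppola in \cite{DSS}, and we show that its fast convergence to equilibrium can be read off the law of a single step.

Let us first recall the problem. For $L\ge3$, put $\Lambda:=(\Z/L\Z)^2$ and $\cS:=\{-1,1\}^\Lambda$. The Ising Gibbs measure with coupling $J>0$ is
\[
\pi_G(\s)\propto\exp\Big(J\sum_{\{x,y\}}\s_x\s_y\Big),\qquad \s\in\cS,
\]
where the sum runs over the $2L^2$ pairs of nearest neighbors. When $J$ is large, single spin flip dynamics takes a time exponential in $L$ to travel between the constant configurations $-\one$ and $\one$. In \cite{DSS} it is replaced by a probabilistic cellular automaton (PCA). All spins are updated at once, and each is coupled with strength $J$ to its South and West neighbors and with strength $q$ to its own previous value. Take $J=k\log L$ and $q=c\log L/L$. The main theorem of \cite{DSS} says that, if $c>\frac12$ and $k-4c>4$, the PCA is close to equilibrium at time $L^{8k}$ from every initial configuration. A companion theorem compares its stationary measure with $\pi_G$.

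The proof in \cite{DSS}, which is the only one known to us, follows the trajectories of the PCA. It uses a monotone coupling, separates three time scales, reduces the process to an effective chain on configurations that are constant along diagonals, and analyzes two nested random walks. The comparison with $\pi_G$ rests on counting Peierls contours.

Our argument is static. In equilibrium, two consecutive configurations form an Ising model on a hexagonal lattice. Its bonds of strength $J$ make up $L$ disjoint rings, and consecutive rings are joined by $L$ bonds of strength $q$. If we sweep the vertices ring after ring, the total coupling between the swept part and the rest never exceeds $W=2J+2qL$, which is of order $\log L$. We can therefore turn one sample into an independent one, a spin at a time, through configurations whose laws have polynomially bounded density. The Cauchy--Schwarz inequality converts this into a contraction of the variance.

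The ingredients have the following origins. The stationary measure was identified in \cite{LS,DSS}. The measure on pairs of configurations appears in \cite{PSS}. Its description as a hexagonal Ising model, which splits into one-dimensional chains at $q=0$, is in \cite{ADSST1,ADSST2}. The sweep is the canonical path method of Jerrum and Sinclair \cite{JS}, in the form used for Glauber dynamics by Martinelli \cite[Theorem 6.4]{M} and, in terms of cut-width, by Berger, Kenyon, Mossel and Peres \cite{BKMP}. Controlling an irreversible chain through the variance lost in one step goes back to Fill \cite{F}; see \cite{GKZ} for a related comparison between updates of whole layers and of single sites. What we add is the observation that the weighted cut-width is logarithmic here, and a direct way to use it for the PCA. The usual cut-width estimate costs a factor $e^{4W}=L^{8k+8c}$, which is too large for the theorem. Jensen's inequality lowers it to $e^{3W}$, which is enough. The proofs of the theorems do not rely on any result from these papers.

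Section \ref{sec:model} contains the definitions and the statements. The stationary measure is compared with $\pi_G$ in Section \ref{sec:gibbs}, and the mixing and tunneling times are bounded in Section \ref{sec:mix}. The proof of the mixing theorem is independent of Section \ref{sec:gibbs}.

\section{The model and the results}\label{sec:model}

\subsection{The model}

We keep the notation of \cite{DSS}. The neighbors of $x=(i,j)\in\Lambda$ are
\[
x^u:=(i,j+1),\qquad x^r:=(i+1,j),\qquad x^d:=(i,j-1),\qquad x^l:=(i-1,j),
\]
and $\s^u_x$ stands for $\s_{x^u}$, and so on. Given $J,q>0$, define for $\s,\tau\in\cS$
\[
H(\s,\tau):=-\sum_{x\in\Lambda}\s_x\big[J(\tau^u_x+\tau^r_x)+q\tau_x\big]
=-\sum_{x\in\Lambda}\tau_x\big[J(\s^d_x+\s^l_x)+q\s_x\big].
\]
The PCA is the Markov chain $(\s(t))_{t\ge0}$ on $\cS$ with transition matrix
\[
P(\s,\tau):=\frac{e^{-H(\s,\tau)}}{\sum_{\tau'}e^{-H(\s,\tau')}}.
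\]
Let $\mu$ be the probability measure on $\cS\times\cS$ proportional to $e^{-H}$, and let $\pi=\pi_{PCA}$ be its first marginal. Thus $\mu(\s,\tau)=\pi(\s)P(\s,\tau)$. The next fact is the weak balance condition of \cite{LS,DSS}; we prove it by the classical star--triangle transformation.

\begin{proposition}\label{prop:stat}
The second marginal of $\mu$ is also $\pi$. In other words, $\pi$ is stationary for $P$.
\end{proposition}

\begin{proof}
For $a,b,s\in\{-1,1\}$ let $\phi(a,b,s):=\log\big(2\cosh(J(a+b)+qs)\big)$. Up to the same normalizing constant, the two marginals of $\mu$ at $\s$ are
\[
\exp\sum_x\phi(\s^d_x,\s^l_x,\s_x)\qquad\text{and}\qquad\exp\sum_x\phi(\s^u_x,\s^r_x,\s_x).
\]
Since $\phi$ is even, and symmetric in $a$ and $b$, its multilinear expansion has the form $\kappa_0+\kappa_1ab+\kappa_2s(a+b)$. The two expressions are then equal, because translating the summation index gives $\sum_x\s^d_x\s^l_x=\sum_x\s^u_x\s^r_x$ and $\sum_x\s_x(\s^d_x+\s^l_x)=\sum_x\s_x(\s^u_x+\s^r_x)$.
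\end{proof}

We regard a pair $\omega=(\s,\tau)$ as one spin configuration on two layers, $V:=\Lambda\times\{1,2\}$, with $\s_x$ at $(x,1)$ and $\tau_x$ at $(x,2)$. Then $\mu$ is a \emph{ferromagnet}, by which we mean a probability measure proportional to $\exp\big(\sum_{\{v,w\}}J_{vw}\omega_v\omega_w\big)$, the sum running over the bonds of a finite graph, with all $J_{vw}\ge0$. The vertex $(x,1)$ is joined to $(x^u,2)$ and $(x^r,2)$ by \emph{strong} bonds, of coupling $J$, and to $(x,2)$ by a \emph{weak} bond, of coupling $q$.

For $m\in\Z/L\Z$ define the diagonal $D_m$ and the \emph{ring} $R_m$ by
\[
D_m:=\{(i,j)\in\Lambda:\ i+j=m\},\qquad R_m:=(D_m\times\{1\})\cup(D_{m+1}\times\{2\}).
\]
If $y=x+(1,-1)$ is the site following $x$ on $D_m$, then $x^r=y^u$. Hence
\[
(x,1),\ (x^r,2),\ (y,1),\ (y^r,2),\ \dots
\]
is a cycle of $2L$ strong bonds with vertex set $R_m$. These $L$ cycles partition $V$ and contain all the strong bonds. The $L$ weak bonds at the sites of $D_m$ join $R_{m-1}$ to $R_m$.

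\subsection{The results}

\begin{definition}[\cite{DSS}]
For $k,c>0$, the \emph{low temperature regime with parameters $k$ and $c$} is given by
\[
J=k\log L,\qquad q=c\,\frac{\log L}{L}.
\]
\end{definition}

We write $\|\rho-\rho'\|_{TV}:=\max_E|\rho(E)-\rho'(E)|$ and
\[
d_{PCA}(t):=\max_{\s\in\cS}\|P^t(\s,\cdot)-\pi_{PCA}\|_{TV}.
\]
Times that are not integers are rounded down. The first result concerns the stationary measure.

\begin{theorem}\label{th:gibbs}
In the low temperature regime, let $\varepsilon_L:=2L^{2-2k}+L^{1-2c}$. Then
\[
\|\pi_{PCA}-\pi_G\|_{TV}\le\varepsilon_L\qquad\text{and}\qquad\pi_{PCA}(\one)\ge\frac{1-\varepsilon_L}{2}.
\]
\end{theorem}

The second is the main theorem.

\begin{theorem}\label{th:mix}
For all $J,q>0$, $L\ge3$ and all integers $t\ge0$,
\begin{equation}\label{eq:main}
d_{PCA}(t)\le\exp\Big((2J+q+1)L^2-\frac{t}{4L^4e^{6J+6qL}}\Big).
\end{equation}
In the low temperature regime we therefore have $d_{PCA}(L^\alpha)\to0$ for every $\alpha>6k+6c+6$. In particular, if $k-3c>3$,
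\[
\lim_{L\to\infty}d_{PCA}(L^{8k})=0.
\]
\end{theorem}

Together they control the tunneling time $T_\one:=\min\{t\ge1:\ \s(t)=\one\}$. We denote by $\PP_\s$ the law of the PCA started at $\s$.

\begin{corollary}\label{cor:tunnel}
In the low temperature regime with $c>\frac12$ and $k>1$, for every $\alpha>6k+6c+6$,
\[
\lim_{L\to\infty}\max_{\s\in\cS}\PP_\s(T_\one>L^\alpha)=0.
\]
\end{corollary}

\begin{remark}
These statements contain the three theorems of \cite{DSS}, which we number as in the arXiv version. Theorem 2.3 there is the bound $\|\pi_{PCA}-\pi_G\|_{TV}\le C(L^{1-c/2}+L^{2-2k})$, which follows from Theorem \ref{th:gibbs}. Theorems 2.4 and 5.1 there are the case $\alpha=8k$ of Theorem \ref{th:mix} and Corollary \ref{cor:tunnel}, under the hypotheses $c>\frac12$ and $k-4c>4$. These imply $k-3c>3$, that is, $8k>6k+6c+6$. Theorem \ref{th:mix} shows in addition that the mixing time is polynomial for all $k,c>0$.
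\end{remark}

\section{The Ising Gibbs measure and the PCA stationary measure}\label{sec:gibbs}

To prove Theorem \ref{th:gibbs} we show that both measures are concentrated on $\pm\one$. Call a bond $\{v,w\}$ \emph{broken} if $\omega_v\ne\omega_w$. Every ferromagnet $\rho$ satisfies the classical bound
\begin{equation}\label{eq:bond}
\rho(\omega_v\ne\omega_w)\le e^{-2J_{vw}}.
\end{equation}
Indeed, let $\nu$ be the ferromagnet obtained by deleting this bond. The mean of $\omega_v\omega_w$ under $\nu$ is nonnegative: expand the exponential in a power series, and note that each monomial in the spins has a nonnegative sum over $\omega$. (This is Griffiths' first inequality \cite{G}.) Hence
\[
\frac{\rho(\omega_v\ne\omega_w)}{\rho(\omega_v=\omega_w)}
=e^{-2J_{vw}}\,\frac{\nu(\omega_v\ne\omega_w)}{\nu(\omega_v=\omega_w)}\le e^{-2J_{vw}},
\]
which gives \eqref{eq:bond}.

By \eqref{eq:bond}, under $\pi_G$ some bond is broken with probability at most $2L^2e^{-2J}$. Likewise, under $\mu$ some strong bond is broken with probability at most $2L^2e^{-2J}$. Given that no strong bond is broken, each ring $R_m$ carries a single spin $s_m$, and the law of these spins is proportional to $\exp(qL\sum_ms_{m-1}s_m)$. This is again a ferromagnet, so by \eqref{eq:bond} the $s_m$ are all equal except with probability at most $Le^{-2qL}$.

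Since $2L^2e^{-2J}+Le^{-2qL}=\varepsilon_L$, both $\pi_G$ and $\pi$ give mass at least $1-\varepsilon_L$ to $\{-\one,\one\}$. By spin flip symmetry, both give mass at least $(1-\varepsilon_L)/2$ to each of these two configurations. Therefore
\[
\|\pi-\pi_G\|_{TV}=1-\sum_\s\min\{\pi(\s),\pi_G(\s)\}\le\varepsilon_L,
\]
and Theorem \ref{th:gibbs} is proved.\qed

\section{Mixing time and tunneling time}\label{sec:mix}

We state two lemmas, deduce Theorem \ref{th:mix} and Corollary \ref{cor:tunnel} from them, and prove the lemmas at the end of the section.

For $A\subset V$, let $W(A)$ be the sum of the couplings of the bonds with exactly one endpoint in $A$. Put $n:=2L^2$. List the vertices as $v_1,\dots,v_n$ by going once around $R_0$, then once around $R_1$, and so on, starting each ring in the first layer. Then $v_\ell$ lies in the first layer for odd $\ell$ and in the second for even $\ell$. Let $A_\ell:=\{v_1,\dots,v_\ell\}$.

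\begin{lemma}\label{lem:width}
For $1\le\ell\le n$ we have $W(A_\ell)\le2J+2qL$.
\end{lemma}

The second lemma bounds the cost of gluing two independent samples of $\mu$ along a cut.

\begin{lemma}\label{lem:glue}
Let $A\subset V$ and $B:=V\setminus A$, and let $\mu_A,\mu_B$ be the marginals of $\mu$ on $A$ and $B$. For all $\xi\in\{-1,1\}^A$ and $\eta\in\{-1,1\}^B$,
\[
\mu_A(\xi)\,\mu_B(\eta)\le e^{3W(A)}\mu(\xi,\eta).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:mix}]
Set $K:=e^{6J+6qL}$, and let $\Var$ denote the variance under $\pi$. Given $f:\cS\to\mathbb R$, put
\[
F(\s,\tau):=f(\tau)-Pf(\s).
\]
Under $\mu$, both $\s$ and $\tau$ have law $\pi$, and $Pf(\s)$ is the conditional expectation of $f(\tau)$ given $\s$. Hence
\begin{equation}\label{eq:loss}
\mu(F^2)=\Var(f)-\Var(Pf).
\end{equation}

Let $\omega=(\s,\tau)$ and $\omega'=(\s',\tau')$ be independent with law $\mu$. For $0\le\ell\le n$, let $\omega^{(\ell)}=(\s^{(\ell)},\tau^{(\ell)})$ agree with $\omega'$ on $A_\ell$ and with $\omega$ elsewhere. Its law is the product of the marginals of $\mu$ on $A_\ell$ and $V\setminus A_\ell$, so the two lemmas give
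\begin{equation}\label{eq:hybrid}
\E\big[F(\omega^{(\ell)})^2\big]\le K\mu(F^2),\qquad1\le\ell\le n.
\end{equation}
Because the layers alternate in our list, $\s^{(2i)}=\s^{(2i-1)}$ and $\tau^{(2i-1)}=\tau^{(2i-2)}$. Thus
\[
F(\omega^{(2i)})-F(\omega^{(2i-1)})=f(\tau^{(2i)})-f(\tau^{(2i-2)}),
\]
and summing over $1\le i\le n/2$ we get
\[
f(\tau')-f(\tau)=\sum_{\ell=1}^n(-1)^\ell F(\omega^{(\ell)}).
\]
Square this identity and take expectations. By the Cauchy--Schwarz inequality, \eqref{eq:hybrid} and \eqref{eq:loss},
\[
2\Var(f)\le n^2K\big(\Var(f)-\Var(Pf)\big),
\]
that is,
\begin{equation}\label{eq:contract}
\Var(Pf)\le(1-\gamma)\Var(f),\qquad\gamma:=\frac1{2L^4K}.
\end{equation}

Now let $f$ be the indicator of a set $E\subset\cS$. The mean of $P^tf$ under $\pi$ is $\pi(E)$, so iterating \eqref{eq:contract} gives, for every $\s$,
\[
\pi(\s)\big(P^t(\s,E)-\pi(E)\big)^2\le\Var(P^tf)\le e^{-\gamma t}.
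\]
Since $|H|\le(2J+q)L^2$ and there are $4^{L^2}\le e^{2L^2}$ pairs of configurations,
\[
\pi(\s)\ge\mu(\s,\s)\ge e^{-2(2J+q+1)L^2}.
\]
The last two displays prove \eqref{eq:main}. In the low temperature regime $K=L^{6k+6c}$ and $(2J+q+1)L^2=O(L^2\log L)$. Hence the right side of \eqref{eq:main} tends to $0$ at $t=\lfloor L^\alpha\rfloor$ whenever $\alpha-6k-6c-4>2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tunnel}]
Fix $\beta$ with $6k+6c+6<\beta<\alpha$, and let $t:=\lfloor L^\beta\rfloor$. The hypotheses give $\varepsilon_L\to0$. By Theorems \ref{th:gibbs} and \ref{th:mix}, for large $L$ and every $\s$,
\[
P^t(\s,\one)\ge\pi(\one)-d_{PCA}(t)\ge\tfrac13.
\]
The Markov property at the multiples of $t$ then yields $\PP_\s(T_\one>L^\alpha)\le(2/3)^{\lfloor L^{\alpha-\beta}\rfloor}$.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:width}]
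Suppose that $v_\ell\in R_m$, with $0\le m\le L-1$. Then $A_\ell$ consists of $R_0,\dots,R_{m-1}$ and an arc of $R_m$, so at most two strong bonds leave it.

Let $X:=\{x:(x,1)\in A_\ell\}$ and $Y:=\{x:(x,2)\in A_\ell\}$. The number of weak bonds leaving $A_\ell$ is $|X\setminus Y|+|Y\setminus X|$. We have $X\subset D_0\cup\dots\cup D_m$ and $Y\supset D_1\cup\dots\cup D_m$, so $X\setminus Y\subset D_0$. Also $|Y|\le|X|$, because the layers alternate starting from the first. Hence $|Y\setminus X|\le|X\setminus Y|\le L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
Write $W=W(A)$. Let $\nu_A$ and $\nu_B$ be the ferromagnets defined by the bonds inside $A$ and inside $B$. Let $I(\xi,\eta):=\sum J_{vw}\xi_v\eta_w$, where the sum is over the bonds with $v\in A$ and $w\in B$. Then $|I|\le W$ and
\[
\mu(\xi,\eta)=\frac1z\,\nu_A(\xi)\,\nu_B(\eta)\,e^{I(\xi,\eta)},
\]
where $z$ is the mean of $e^I$ under $\nu_A\otimes\nu_B$. By spin flip symmetry $I$ has mean zero under this measure, so $z\ge1$ by Jensen's inequality. Summing over one variable gives $\mu_A\le e^W\nu_A/z$ and $\mu_B\le e^W\nu_B/z$. Therefore
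\[
\mu_A(\xi)\,\mu_B(\eta)\le\frac{e^{2W}}{z^2}\,\nu_A(\xi)\,\nu_B(\eta)
=\frac{e^{2W-I(\xi,\eta)}}{z}\,\mu(\xi,\eta)\le e^{3W}\mu(\xi,\eta).\qedhere
\]
\end{proof}

All the results of Section \ref{sec:model} are now proved. We close with two by-products of the argument.

\begin{remark}
Irreversibility is not needed for the polynomial bound. Let $P^*(\tau,\s):=\mu(\s,\tau)/\pi(\tau)$ be the time reversal of $P$. The chain $PP^*$ is reversible with respect to $\pi$; it is the zero field \emph{shaken dynamics} of \cite{ADSST2}, where its tunneling behavior is observed to resemble that of the PCA. Since $P^*$ does not increase variances, \eqref{eq:contract} and hence \eqref{eq:main} also hold for $PP^*$.
\end{remark}

\begin{remark}
The exponent improves if one uses the FKG inequality \cite{FKG}, by which increasing events are nonnegatively correlated under a ferromagnet. The expansion of Section \ref{sec:gibbs} shows that $\mu_A/\nu_A$ and $\mu_B/\nu_B$ are polynomials in the spins with nonnegative coefficients, so both are largest at $\one$. As $I(\one,\one)-I(\xi,\eta)\le2W$, we obtain
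\[
\frac{\mu_A(\xi)\,\mu_B(\eta)}{\mu(\xi,\eta)}\le e^{2W}\,\frac{\mu_A(\one)\,\mu_B(\one)}{\mu(\one,\one)}\le e^{2W},
\]
the last step by FKG. Thus Theorem \ref{th:mix} and Corollary \ref{cor:tunnel} hold for all $\alpha>4k+4c+6$. The coefficient of $k$ in this mixing bound is optimal: $P(\one,\one)\ge1-L^2e^{-4J}$ and $\pi(\one)\le\frac12$, so $d_{PCA}(t)\ge\frac12-tL^{2-4k}$.
\end{remark}

\end{document}
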